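\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\loc}{\mathsf{loc}}
\DeclareMathOperator{\pw}{\mathsf{pw}}
\DeclareMathOperator{\cw}{\mathsf{cw}}
\DeclareMathOperator{\ps}{\mathsf{ps}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cut}{\mathcal{C}}
\newcommand{\NP}{\mathsf{NP}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Graph and String Parameters Revisited: Short Proofs for Pathwidth, Cutwidth and the Locality Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casel, Day, Fleischmann, Kociumaka, Manea and Schmid related the locality number of a word to the cutwidth and the pathwidth of graphs. Their central result, and the one with by far the longest proof, is that the position graph $G_\alpha$ of a word $\alpha$ satisfies $\loc(\alpha)\le\pw(G_\alpha)\le 2\loc(\alpha)$. We prove it by two short counting arguments, with the same graph, the same constants and the same linear-time recovery of a marking sequence. For the upper bound, we draw the word as a curve and cut the curve into pieces. For the lower bound, we let every marked block take one step towards a common position.

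We also give short proofs of their main algorithmic results. Computing the locality number is $\NP$-hard (here under many-one reductions) and fixed-parameter tractable, and approximation algorithms for pathwidth transfer both to the locality number and to cutwidth.
\end{abstract}

\section{Introduction}

A word can be turned into a graph by taking either its letters or its positions as vertices, and a graph can be turned into a word by walking along its edges. Such translations are useful when they preserve a structural parameter, because algorithms and lower bounds then travel with them.

This paper is about three parameters that are linked in this way. Two of them, the \emph{cutwidth} $\cw(G)$ and the \emph{pathwidth} $\pw(G)$, measure how many edges or vertices must be held at once when a graph $G$ is swept from left to right. The third is the \emph{locality number} $\loc(\alpha)$ of a word $\alpha$. We mark the letters of $\alpha$ one after another, always marking all occurrences of a letter together, and we try to keep the number of contiguous marked blocks small throughout. For instance, the order $(\mathtt c,\mathtt a,\mathtt b)$ gives
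\[
\mathtt{abcacb}\ \leadsto\
\mathtt{ab}\overline{\mathtt c}\mathtt a\overline{\mathtt c}\mathtt b\ \leadsto\
\overline{\mathtt a}\mathtt b\overline{\mathtt{cac}}\mathtt b\ \leadsto\
\overline{\mathtt{abcacb}}\,.
\]
There are never more than two blocks, and every first letter creates two, so this word has locality number $2$. Day, Fleischmann, Manea and Nowotka~\cite{DFMN} introduced the parameter because patterns with variables can be matched efficiently when it is bounded.

\subsection{Known Results}\label{sec:known}

The complexity of the locality number was determined by Casel et al.~\cite{CDFKMS}; statement numbers below refer to the full version of their paper. By reductions to and from cutwidth, they showed that computing it is $\NP$-hard under Turing reductions and is fixed-parameter tractable. Their approximation algorithm rests on the graph $G_\alpha$, in which two positions are adjacent if they are consecutive or carry the same letter (a similar graph appears in~\cite{RS}). For words of length at least two without equal consecutive letters, they proved~\cite[Lemma~5.7]{CDFKMS}
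\begin{equation}\label{eq:main}
\loc(\alpha)\le\pw(G_\alpha)\le2\loc(\alpha),
\end{equation}
and they showed that both bounds are attained. This also led them to an approximation preserving reduction from cutwidth to pathwidth.

We know of no proof of \eqref{eq:main} other than theirs. For the upper bound, it schedules the opening and closing of vertices in two phases and analyses five kinds of moves. For the lower bound, it classifies the possible shapes of a critical bag in four structural claims. It then distinguishes four cases, in the last of which the marking sequence is rebuilt.

More is known on the side of graphs. Golovach~\cite{Gol} bounded the cutwidth from both sides by the pathwidth of the line graph, and Harvey and Wood~\cite[Theorem~2.6]{HW} described that pathwidth exactly as a congestion parameter. Jacobsen et al.~\cite[Lemma~21]{Jac} recently gave a reduction from cutwidth to pathwidth that is exact up to a shift depending on the maximum degree.

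Our proof of \eqref{eq:main} uses no earlier result. For the algorithmic consequences we need the following facts about graphs, all of which are also used in~\cite{CDFKMS}.
\begin{itemize}
\item[(F1)] Deciding whether $\cw(G)\le k$ is $\NP$-complete for graphs of maximum degree $3$~\cite{MPS}.
\item[(F2)] For simple graphs with $n$ vertices, it can be decided in time $g(k)\,O(n)$ for a computable function~$g$~\cite{TSB}.
\item[(F3)] Pathwidth has polynomial-time approximation algorithms with ratios $O(\sqrt{\log\opt}\,\log n)$~\cite{FHL} and $O(\mathsf{tw}\sqrt{\log\mathsf{tw}})$~\cite{GJNW}, where $\mathsf{tw}\le\opt$ is the treewidth.
\end{itemize}

\subsection{Our Contributions}

Our main contribution is a short proof of \eqref{eq:main}, which has one idea for each direction.

For the upper bound, we plot the word as a curve whose height at a position is the time at which that position is marked. A horizontal line meets this curve at most $2\loc(\alpha)$ times. Cutting the curve into one piece per position gives the whole path decomposition at once, so no schedule is needed. (Reading a path decomposition off a drawing, with the ends of the pieces kept apart, is a familiar device in graph drawing; see, e.g.,~\cite[Section~3]{Bie}.)

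For the lower bound, we order the letters by the first bag containing all their occurrences, as in~\cite{CDFKMS}. The difference is that we inspect the bag of the \emph{next} letter to be marked, instead of the current one. An unmarked position $z$ has just entered this bag, and each marked block supplies one more element of the bag at its end facing $z$. This count replaces the structural claims, the case analysis and the rebuilding of the marking sequence.

The other reductions are streamlined versions of known ones. Those between locality and cutwidth use the closed walks of~\cite{CDFKMS}, and the standard trick of taking two copies turns each into an identity. The one from cutwidth to pathwidth uses only the easy part of the line graph arguments of~\cite{Gol,HW}. It needs neither the second order cutwidth nor the rearrangement procedure of~\cite[Lemma~6.1]{CDFKMS}.

Altogether, we prove \eqref{eq:main} (Theorem~\ref{thm:main}) and every result announced in the abstract of~\cite{CDFKMS}:
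\begin{itemize}
\item Deciding whether $\loc(\alpha)\le k$ is $\NP$-complete, even with at most three occurrences per letter (Theorem~\ref{thm:np}). Our reduction is many-one.
\item The problem is fixed-parameter tractable in the alphabet size and in the locality number (Theorem~\ref{thm:fpt}).
\item The locality number has an $O(\sqrt{\log\opt}\,\log n)$-approximation (Corollary~\ref{cor:loc}).
\item A ratio $\rho(\opt,n)$ for pathwidth gives the ratio $2\rho(2\opt,h)$ for the cutwidth of multigraphs with $h$ edges (Theorem~\ref{thm:cw}).
\end{itemize}

\subsection{Organisation of the Paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:cw} treats locality and cutwidth. Section~\ref{sec:pw} contains the proof of \eqref{eq:main} and can be read directly after Section~\ref{sec:prelim}. Section~\ref{sec:direct} relates the two graph parameters, and Section~\ref{sec:concl} concludes.

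\section{Preliminaries}\label{sec:prelim}

\subsection{Basic String Definitions and Locality}

Let $\alpha$ be a non-empty word, let $\Sigma$ be the set of its letters, and let $\ps_x$ be the set of positions carrying the letter $x$. Marking a set $S$ of letters means marking all their positions. A \emph{block} is a maximal run of marked positions, and $b_\alpha(S)$ is the number of blocks. A \emph{marking sequence} is an ordering $\sigma=(x_1,\dots,x_m)$ of $\Sigma$. At its \emph{stage} $s$, the set $S_s=\{x_1,\dots,x_s\}$ is marked. Its \emph{marking number} is $\pi_\sigma(\alpha)=\max_s b_\alpha(S_s)$, and $\loc(\alpha)=\min_\sigma\pi_\sigma(\alpha)$.

Replacing a factor $xx$ by $x$ changes none of these numbers. As in~\cite{CDFKMS}, we therefore assume that all words are \emph{condensed}, i.e., that consecutive letters differ.

Let $\$$ be a new symbol that is never marked. A \emph{boundary} is a pair of consecutive positions of $\$\alpha\$$ of which exactly one is marked. Every block has two ends, so
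\begin{equation}\label{eq:boundary}
\text{marking $S$ creates exactly $2b_\alpha(S)$ boundaries.}
\end{equation}

\subsection{Basic Graph Definitions and Graph Parameters}

Multigraphs have no loops. For a vertex set $X$, let $\cut(X)$ be the multiset of edges with exactly one end in $X$. A \emph{linear arrangement} is an ordering of the vertices, and its cutwidth is the maximum of $|\cut(X)|$ over its prefixes $X$. The minimum over all arrangements is $\cw(G)$. Subdividing an edge preserves $\cw(G)$: the new vertex can be placed between the two ends, and any cut separating the ends contains one of the two new edges.

We use path decompositions in their interval form. A \emph{path decomposition} assigns to each vertex $v$ a non-empty real interval $I_v=[\ell(v),r(v)]$ such that the intervals of adjacent vertices intersect. The \emph{bag} at $t\in\mathbb R$ is $B_t=\{v\mid t\in I_v\}$, the \emph{width} is $\max_t|B_t|-1$, and $\pw(G)$ is the least possible width. The usual sequence of bags is obtained by listing the bags at the left endpoints. Conversely, given such a sequence, $\ell(v)$ and $r(v)$ are the indices of the first and last bag containing~$v$.

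For a non-empty clique $K$, put $\tau(K)=\max_{v\in K}\ell(v)$. Every interval of the clique meets the one that starts last, so
\begin{equation}\label{eq:helly}
\ell(v)\le\tau(K)\le r(v)\qquad\text{for all }v\in K.
\end{equation}

\subsection{Problem Definitions}

The problem \textsc{Loc} asks whether $\loc(\alpha)\le k$. The problems \textsc{MinLoc}, \textsc{MinCutwidth} and \textsc{MinPathwidth} ask for an optimal marking sequence, linear arrangement and path decomposition, respectively. A $\rho(\opt,n)$-approximation algorithm returns a solution of value at most $\rho(\opt,n)\cdot\opt$, where $n$ is the length of the word or the number of vertices unless we say otherwise. Ratios are at least $1$, and both ratios and time bounds are non-decreasing.

\section{Locality and Cutwidth}\label{sec:cw}

Both reductions of this section follow from \eqref{eq:boundary} by reading a word as a walk in a multigraph.

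\subsection{Reducing Locality Number to Cutwidth}

Let $\alpha'$ be a copy of $\alpha$ over a disjoint alphabet $\Sigma'$. The multigraph $H_\alpha$ on $\Sigma\cup\Sigma'\cup\{\$\}$ has one edge for each step of the closed walks $W=\$\alpha\$$ and $W'=\$\alpha'\$$.

\begin{lemma}\label{lem:loc-cw}
$\cw(H_\alpha)=2\loc(\alpha)$.
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_m)$ be an optimal marking sequence. In the arrangement
\[
(x_1,\dots,x_m,\$,x'_m,\dots,x'_1),
\]
one side of every cut is some $S_s$ or its copy. By \eqref{eq:boundary}, the cutwidth is $2\loc(\alpha)$.

Conversely, take an arrangement of cutwidth $c$. By symmetry, assume that its last vertex is not in $\Sigma$. Let $X$ be a prefix ending in a vertex of $\Sigma$, and put $b=b_\alpha(X\cap\Sigma)$. If $\$\notin X$, then $W$ crosses the cut $2b$ times. If $\$\in X$, then $W$ crosses it at least $2b-2$ times, since only two of its edges meet $\$$. In that case $W'$ crosses it at least twice, since it visits both $\$$ and the last vertex. Hence $2b\le c$, and the order induced on $\Sigma$ has marking number at most $c/2$.
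\end{proof}

\subsection{Reducing Cutwidth to Locality Number}

Given a multigraph $G$, let $C_1,\dots,C_q$ be the components of the disjoint union of two copies of $G$, and choose a \emph{root} $v_i$ in each $C_i$. By Euler's theorem, some closed walk from $v_i$ to $v_i$ uses every edge of $C_i$ exactly twice. Let $\alpha_i$ be its sequence of vertices. Put $\beta=\alpha_1\cdots\alpha_q$ and $\gamma=v_1\cdots v_q$. The consecutive pairs of $\$\beta\$$ that lie inside no $\alpha_i$ are exactly those of $\$\gamma\$$. So \eqref{eq:boundary} gives
\begin{equation}\label{eq:tour}
b_\beta(S)=|\cut(S)|+b_\gamma(S)
\end{equation}
for every set $S$ of vertices of the two copies.

\begin{lemma}\label{lem:cw-loc}
$\loc(\beta)=\cw(G)+1$.
\end{lemma}

\begin{proof}
Let $c=\cw(G)$. Mark $C_1,\dots,C_q$ in turn, each along an optimal arrangement. The marked roots always form a prefix of $\gamma$, so \eqref{eq:tour} is at most $c+1$.

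For the converse, we may assume $c\ge1$. Two of the components have cutwidth $c$. In any marking sequence, each of the two has a stage at which at least $c$ of its edges are cut. At the later of these stages, the other component already has a marked vertex. So it has a cut edge, or else it is entirely marked, including its root. Either way, \eqref{eq:tour} is at least $c+1$.
\end{proof}

\subsection{Consequences of the Reductions}

\begin{theorem}[{cf.~\cite[Theorem~4.6]{CDFKMS}}]\label{thm:np}
\textsc{Loc} is $\NP$-complete under many-one reductions, even for words with at most three occurrences of each letter.
\end{theorem}

\begin{proof}
A marking sequence is a certificate. For hardness, take a graph of maximum degree $3$ as in (F1). In each component with an edge, subdivide one edge and use the new vertex as the root. Then apply Lemma~\ref{lem:cw-loc}. A root $v$ occurs $\deg(v)+1\le3$ times in $\beta$, and any other vertex $v$ occurs $\deg(v)\le 3$ times.
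\end{proof}

\begin{theorem}[{\cite[Theorems~4.7 and~4.8]{CDFKMS}}]\label{thm:fpt}
The locality number can be computed in time $g(\loc(\alpha))\,O(|\Sigma|)$ for a computable function $g$. Up to polynomial factors, it can also be computed in time and space $2^{|\Sigma|}$, or in time $4^{|\Sigma|}$ and polynomial space.
\end{theorem}

\begin{proof}
Fix an optimal marking sequence. Each of the $2|\ps_{x_s}|$ consecutive pairs of $\$\alpha\$$ that contain $x_s$ is a boundary at stage $s-1$ or at stage $s$. By \eqref{eq:boundary}, $|\ps_{x_s}|\le2\loc(\alpha)$. Subdividing all edges of $H_\alpha$ therefore gives a simple graph with $O(\loc(\alpha)|\Sigma|)$ vertices, whose cutwidth is $2\loc(\alpha)$ by Lemma~\ref{lem:loc-cw}. Apply (F2) with $k=2,4,\dots$ until it accepts.

The other bounds follow from the usual methods for ordering problems~\cite{BFKKT}. We have $\loc(\alpha)=D(\Sigma)$, where $D(\emptyset)=0$ and $D(S)=\max\{b_\alpha(S),\min_{x\in S}D(S\setminus\{x\})\}$. For polynomial space, try every choice for the set of letters in the first half of the sequence, and order the two halves recursively and independently, regarding all earlier letters as marked. Up to polynomial factors, this takes time $2^{|\Sigma|+|\Sigma|/2+\cdots}\le4^{|\Sigma|}$.
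\end{proof}

\section{Locality and Pathwidth}\label{sec:pw}

We now state the main theorem, draw its consequence for approximation, and then prove it.

\subsection{Reducing Locality Number to Pathwidth}

For a word $\alpha$ of length $n$, the graph $G_\alpha$ consists of the path $1,2,\dots,n$ together with a clique on each set $\ps_x$. For $\alpha=\mathtt{abcacb}$, it is a path on six vertices with the extra edges $\{1,4\}$, $\{2,6\}$ and $\{3,5\}$.

\begin{theorem}[{\cite[Lemma~5.7]{CDFKMS}}]\label{thm:main}
Every condensed word $\alpha$ of length $n\ge2$ satisfies
\[
\loc(\alpha)\le\pw(G_\alpha)\le2\loc(\alpha).
\]
Moreover, a path decomposition of $G_\alpha$ of width $w$ yields, in time $O(n)$, a marking sequence $\sigma$ with $\pi_\sigma(\alpha)\le w$.
\end{theorem}

For the time bound, the intervals are given by integer endpoints between $0$ and $2n$, as in the nice path decompositions used in~\cite{CDFKMS}. An explicit list of bags can be brought into this form while it is read.

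\begin{corollary}[{\cite[Lemma~5.9 and Theorem~5.10]{CDFKMS}}]\label{cor:loc}
A $\rho(\opt,n)$-approximation for \textsc{MinPathwidth} with running time $T(n)$ gives a $2\rho(2\opt,n)$-approximation for \textsc{MinLoc} with running time $O(T(n)+n^2)$. In particular, \textsc{MinLoc} has a polynomial-time $O(\sqrt{\log\opt}\,\log n)$-approximation.
\end{corollary}

\begin{proof}
The case $n=1$ is trivial. Otherwise, run the algorithm on $G_\alpha$ and apply Theorem~\ref{thm:main}. The marking number is at most $\rho(\pw(G_\alpha),n)\pw(G_\alpha)\le\rho(2\loc(\alpha),n)\cdot2\loc(\alpha)$. The last claim follows from (F3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with the upper bound. In our example, the sequence $(\mathtt c,\mathtt a,\mathtt b)$ followed by $\$$ gives the positions of $\$\mathtt{abcacb}\$$ the heights $4,2,3,1,2,1,3,4$. The polygonal curve through these heights meets no horizontal line more than four times, which is twice the marking number.

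\begin{lemma}\label{lem:upper}
$\pw(G_\alpha)\le2\loc(\alpha)$.
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_m)$ have marking number $k$. Put $f(p)=s$ for $p\in\ps_{x_s}$ and $f(0)=f(n+1)=m+1$, and extend $f$ linearly between consecutive integers. Since $\alpha$ is condensed, no segment of this curve is horizontal.

We claim that the curve has at most $2k$ points at every height. The segments that cross a height strictly between $s$ and $s+1$ are exactly the boundaries of stage $s$, so there the claim is \eqref{eq:boundary}. From a point at an integer height $s\le m$, follow the curve to the left and to the right until it reaches height $s\pm\frac12$. This yields two of the at most $4k$ points at these two heights. No point is obtained twice, because its segment meets height $s$ only once. So there are at most $2k$ points at height $s$. Height $m+1$ has just two points, and the claim follows.

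Now choose cut points $c_p\in(p,p+1)$ for $0\le p\le n$ with pairwise different heights $f(c_p)$, and let
\[
I_p=f\bigl([c_{p-1},c_p]\bigr)\qquad(1\le p\le n).
\]
These intervals form a path decomposition of $G_\alpha$: both $I_p$ and $I_{p+1}$ contain $f(c_p)$, and all $I_p$ with $p\in\ps_{x_s}$ contain $s$. The bag $B_t$ corresponds to the pieces $[c_{p-1},c_p]$ that contain a point of height $t$. There are at most $2k$ such points. Only a cut point can lie in two pieces, and at most one cut point has height $t$. Hence $|B_t|\le2k+1$.
\end{proof}

For the lower bound, we find a bag that has one element for each block and one element to spare.

\begin{lemma}\label{lem:lower}
Let $n\ge2$ and consider a path decomposition of $G_\alpha$ of width $w$. Every marking sequence $\sigma=(x_1,\dots,x_m)$ with $\tau(\ps_{x_1})\le\dots\le\tau(\ps_{x_m})$ satisfies $\pi_\sigma(\alpha)\le w$.
\end{lemma}

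\begin{proof}
Stage $m$ has one block, and $w\ge1$ because $G_\alpha$ has an edge. Fix a stage $s<m$. Let $t=\tau(\ps_{x_{s+1}})$, and let $z$ be a position of $x_{s+1}$ with $\ell(z)=t$. Then $z$ is unmarked and lies in $B_t$.

For each block, let $p$ be its position nearest to $z$, and let $q$ be the next position in the direction of $z$. Since $p$ is marked and $q$ is not, \eqref{eq:helly} and the choice of $\sigma$ give
\[
\ell(p)\le t\le r(q).
\]
If $r(p)\ge t$, the block selects $p$. Otherwise it selects $q$; as $I_p$ and $I_q$ intersect, we then have $\ell(q)\le r(p)<t=\ell(z)$. Either way, the selected position lies in $B_t\setminus\{z\}$.

Two blocks could select the same position only by stepping onto it from opposite sides. Both step towards $z$, so that position would be $z$, which is never selected. Hence $b_\alpha(S_s)\le|B_t|-1\le w$.
\end{proof}

The values $\tau(\ps_x)$ can be computed in one pass over $\alpha$ and bucket sorted in time $O(n)$. This completes the proof of Theorem~\ref{thm:main}.

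\section{Pathwidth and Cutwidth}\label{sec:direct}

Let $G$ be a multigraph with $n$ vertices and $h\ge1$ edges. Isolated vertices can be appended to any arrangement, so we ignore them. The \emph{line graph} $\Lambda(G)$ has the $h$ edges of $G$ as its vertices, two being adjacent if they share an end. The next lemma is known in sharper forms~\cite{Gol,HW}. Its proof is in essence that of~\cite[Lemma~2.1]{HW}, and we include it because this weak form is all that is needed.

\begin{lemma}\label{lem:line}
We have $\pw(\Lambda(G))\le2\cw(G)-1$. A path decomposition of $\Lambda(G)$ of width $w$ yields a linear arrangement of $G$ of cutwidth at most $w+1$.
\end{lemma}

\begin{proof}
Given an optimal arrangement $(v_1,v_2,\dots)$, assign the interval $[i,j]$ to each edge $\{v_i,v_j\}$ with $i<j$. Edges with a common end get intersecting intervals, and every bag lies in the union of two consecutive cuts. This proves the inequality.

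Conversely, the edges at a vertex $v$ form a clique $E_v$ of $\Lambda(G)$. Sort the vertices by $\tau(E_v)$. By \eqref{eq:helly}, the interval of an edge $\{u,u'\}$ contains $\tau(E_u)$ and $\tau(E_{u'})$. If the edge crosses the cut just after $v$, its interval therefore contains $\tau(E_v)$. So every cut lies in a single bag.
\end{proof}

In an approximation algorithm, the two additive terms of Lemma~\ref{lem:line} cancel.

\begin{theorem}[{\cite[Lemma~6.4 and Corollary~6.5]{CDFKMS}}]\label{thm:cw}
A $\rho(\opt,n)$-approximation for \textsc{MinPathwidth} with running time $T(n)$ gives a $2\rho(2\opt,h)$-approximation for \textsc{MinCutwidth} on multigraphs with running time $O(T(h)+h^2+n)$. In particular, the ratios $O(\sqrt{\log\opt}\,\log h)$ and $O(\opt\sqrt{\log\opt})$ are achievable in polynomial time.
\end{theorem}

\begin{proof}
Put $c=\cw(G)$ and $R=\rho(2c,h)\ge1$. Run the algorithm on $\Lambda(G)$ and apply Lemma~\ref{lem:line}. The resulting arrangement has cutwidth at most $R(2c-1)+1\le2Rc$. Building $\Lambda(G)$, reading the decomposition and sorting fit within the stated time. The two ratios follow from (F3).
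\end{proof}

\begin{remark}
Instead of $\Lambda(G)$, the reduction of~\cite{CDFKMS} uses a graph $G'$ with a clique $K_v=\{(v,e)\mid e\in E_v\}$ for each vertex $v$, and an edge between $(u,e)$ and $(v,e)$ for each edge $e=\{u,v\}$. Its bounds $\cw(G)\le\pw(G')\le2\cw(G)$ follow from the two ideas of Section~\ref{sec:pw}.

For the upper bound, cut the interval $[i,j]$ of each edge $e$ in Lemma~\ref{lem:line} at an interior point $c_e$, with all $c_e$ distinct. Give $[i,c_e]$ to $(v_i,e)$ and $[c_e,j]$ to $(v_j,e)$. Every bag grows by at most one.

For the lower bound, sort the vertices by $\tau(K_v)$ and consider the cut just before a vertex $v$. Let $t=\tau(K_v)$ and choose $z\in K_v$ with $\ell(z)=t$. The edges of the cut give disjoint pairs $p,q$ of adjacent vertices of $G'$ with $p\ne z$ and $\ell(p)\le t\le r(q)$. As in Lemma~\ref{lem:lower}, each pair meets $B_t\setminus\{z\}$, so the cut has at most $|B_t|-1$ edges.
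\end{remark}

\section{Conclusions}\label{sec:concl}

The connections between the three parameters rest on two elementary facts: a block has two boundaries, and the intervals of a clique have a common point. The reductions also pass on recent progress on graphs. By Corollary~\ref{cor:loc}, the $O(\log n)$-approximation for pathwidth in a preprint of Anand~\cite{Ana} gives the same ratio for \textsc{MinLoc}. By Lemma~\ref{lem:cw-loc}, the $\NP$-hardness of estimating cutwidth within any constant factor, shown in a preprint of Bonnet~\cite{Bon}, carries over to the locality number. Our arguments do not settle the question of~\cite{CDFKMS} whether \textsc{Loc} is solvable in polynomial time when every letter occurs at most twice.

\end{document}
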